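\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}

\title[$C^r$ robust expansiveness]{Strongly dissipative $C^r$ robustly
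expansive attractors are hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{robust expansiveness, $C^r$ perturbations, strong
dissipativity, dominated splitting, stability conjecture}
\subjclass[2020]{Primary: 37C20. Secondary: 37D20, 37D30, 37C70.}

\begin{document}

\begin{abstract}
Let $r\ge2$ be an integer. We show that an attractor without equilibria
of a smooth flow on an oriented $3$-manifold is $C^r$ robustly expansive
if, and only if, it is hyperbolic, under an open condition of strong
dissipativity whose strength is linear in $r$. Neither a dominated
splitting nor any restriction on the recurrence of tangencies is
assumed. The same holds for orientation preserving surface
diffeomorphisms. It follows that such an attractor is hyperbolic whenever
it is $C^r$ stable and topologically equivalent to a hyperbolic one.
\end{abstract}

\maketitle
\tableofcontents

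\section{Introduction}

Hyperbolic sets are expansive, and they remain so after perturbation.
Ma\~n\'e \cite{Ma} found that the implication can be reversed: the $C^1$
interior of the set of expansive diffeomorphisms consists of the
quasi-Anosov ones. Moriyasu, Sakai and Sun \cite{MSS} proved the
corresponding statement for flows.

When equilibria are accumulated by regular orbits, the relevant notions
are the expansiveness of Komuro \cite{Ko} and the singular hyperbolicity
of Morales, Pacifico and Pujals \cite{MPP}. Singular-hyperbolic attractors
are expansive \cite{APPV}. Araujo and Cerqueira \cite{AC} proved robust
expansiveness of sectional-hyperbolic attracting sets, assuming strong
dissipativity when the central dimension exceeds two. For strongly
dissipative, robustly transitive attractors they concluded that
sectional-hyperbolicity and $C^1$ robust expansiveness are equivalent.
Pacifico, Yang, Yang and Zheng \cite{PYYZ} have since proved robust
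expansiveness for all multi-singular hyperbolic sets, together with a
$C^1$ generic converse.

All these converses rely on $C^1$ perturbation tools, above all on the
lemma of Franks \cite{Fr}. Much less is known when robustness is assumed
only in the $C^r$ topology with $r\ge2$, which is a weaker hypothesis.
Artigue \cite{Ar} raised the question for diffeomorphisms. On surfaces he
proved that $C^r$ robust expansiveness makes the periodic orbits
hyperbolic, and he treated the wandering tangencies of Axiom~A systems.
The question is close to those of Pujals \cite{Pu} on the $C^r$ stability
conjecture, since a system conjugate to a hyperbolic one is expansive but
may have a cubic tangency \cite{En,BDV}.

By the theorem of Pujals and Sambarino \cite{PS}, extended to flows by
Arroyo and Rodriguez Hertz \cite{ARH}, what has to be proved is
domination. The obstruction to domination is a critical point, that is, a
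generalized tangency, as shown by Pujals and Rodriguez Hertz \cite{PRH} and
by Crovisier and Pujals \cite{CP2}. One would like to unfold it so that a
stable and an unstable curve meet twice. However, a critical point may be
recurrent, and it need not have invariant curves. A $C^r$ small
perturbation changes its whole future orbit, and a later tangency may undo
the fold that was created.

Here we overcome these difficulties for strongly dissipative attractors,
for every finite $r$. To our knowledge, this is the first result that
deduces domination from robust expansiveness in a topology $C^r$ with
$r\ge2$.

The main tool replaces Franks' lemma. Along any finite orbit, the
derivative can be rotated in one direction at a $C^r$ cost which is
polynomial in the length of the orbit and in the largest expansion along
it, \emph{however closely the orbit returns to itself}. For most values of
the rotation no deep tangency survives. Under strong dissipation the
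orbit gains projective expansion much faster than the cost grows.
Repeating the operation at all scales therefore gives a true stable curve
through a prescribed point.

Several ingredients are borrowed. Monotonicity under rotations is
classical for $SL(2,\RR)$ cocycles (see \cite{AK}), and our measure
estimate is modelled on that of Wegner \cite{We}. Stable curves at Pliss
times \cite{Pl} are used as in \cite{CP1}. That close returns of a critical
point, or long stretches of nearly conformal behavior, produce sinks is an
idea found in \cite{CP2}. The argument excluding sinks adapts that of
Lewowicz \cite{Le}.

\section{Statement of the results}

Let $M$ be a closed oriented $3$-manifold and $G$ a $C^\infty$ vector
field on $M$, with flow $\phi_t$. The flow of a nearby field $Y$ is
denoted by $\psi_t$.

\subsection{Strongly dissipative attractors}

An open set $U$ is a \emph{trapping region} if
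$\phi_t(\overline U)\subset U$ for $t>0$. We write
$\Lambda_Y=\bigcap_{t>0}\psi_t(\overline U)$. The set $\Lambda=\Lambda_G$
is an \emph{attractor} if it has a dense forward orbit and is neither an
equilibrium nor a periodic orbit. For an ergodic invariant probability
$\mu$, let $\chi^+(\mu)$ be its largest Lyapunov exponent. In the absence
of equilibria $\chi^+(\mu)\ge0$.

\begin{definition}
The attractor $\Lambda$ is \emph{$q$-dissipative} if
\[
 \int\diver G\,d\mu+q\,\chi^+(\mu)<0
 \quad\text{for every ergodic $\mu$ supported in $\Lambda$.}
\]
\end{definition}

This is an open condition. It is an averaged counterpart of the strong
dissipativity of \cite{AC}, with the largest exponent in place of the norm
of $DG$. It does not imply domination, and it is compatible with
tangencies of any order. Suspensions of Plykin or DA attractors with a
strong enough transverse contraction satisfy it for any given $q$.

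\subsection{Robust expansiveness in the $C^r$ topology}

We use the definition of \cite{AC}, with $C^r$ in place of $C^1$.

\begin{definition}\label{def:exp}
The attractor $\Lambda$ is \emph{$C^r$ robustly expansive} if $G$ has a
$C^r$ neighborhood $\V$ with the following property. For each $\eps>0$
there is $\delta>0$ such that, if $Y\in\V$, $x,y\in\Lambda_Y$, $h$ is an
increasing homeomorphism of $\RR$ and
$d(\psi_tx,\psi_{h(t)}y)\le\delta$ for all $t$, then
$\psi_{h(t_0)}y\in\psi_{[t_0-\eps,t_0+\eps]}(x)$ for some $t_0$.
\end{definition}

\begin{maintheorem}\label{thm:A}
There is an absolute constant $q_0$ with the following property. Let
$r\ge2$ be an integer and let $\Lambda$ be a $q_0r$-dissipative attractor
of $G$ without equilibria. Then $\Lambda$ is $C^r$ robustly expansive if,
and only if, it is hyperbolic.
\end{maintheorem}

Transitivity is required only for $G$ itself.

\subsection{Some consequences}

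For a surface diffeomorphism $f$, $q$-dissipativity means that
$\int\log\det Df\,d\mu+q\max\{\chi^+(\mu),0\}<0$ for all ergodic $\mu$ on
the attractor. Robust expansiveness means that the attracting sets of all
nearby diffeomorphisms have a common expansivity constant.

\begin{maincorollary}\label{cor:B}
A $q_0r$-dissipative attractor of an orientation preserving $C^\infty$
diffeomorphism of a closed oriented surface is $C^r$ robustly expansive
if, and only if, it is hyperbolic.
\end{maincorollary}

We say that $\Lambda$ is \emph{$C^r$ stable} if, for each $\eps>0$ and all
$Y$ sufficiently $C^r$ close to $G$, there is a topological equivalence
$\Lambda\to\Lambda_Y$ which moves points by less than $\eps$. The next
statement is a case of the $C^r$ stability conjecture.

\begin{maincorollary}\label{cor:C}
Let $\Lambda$ be a $q_0r$-dissipative attractor of $G$ which is
topologically equivalent to a hyperbolic attractor. If $\Lambda$ is $C^r$
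stable, then it is hyperbolic.
\end{maincorollary}

\begin{remark}
These results fall short of a full $C^r$ version of the equivalence in
\cite{AC}. We treat neither equilibria nor higher dimensions, and the
dissipation that we need grows with $r$, so $r=\infty$ is not covered.
\end{remark}

We expect that for $r=2$ any amount of dissipation suffices.

\begin{conjecture}
For $r=2$, Theorem~\ref{thm:A} holds for $0$-dissipative attractors.
\end{conjecture}

\subsection{Organization of the text}

Section~\ref{sec:prelim} contains estimates along finite orbits and the
first consequences of expansiveness. In Section~\ref{sec:main} we reduce
the results to Theorems~\ref{thm:fast} and~\ref{thm:nofast}, and prove the
former. The perturbation tool is built in Section~\ref{sec:rot} and is
used in Section~\ref{sec:fold} to prove the latter.

\section{Preliminary results on dissipative attractors}\label{sec:prelim}

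From now on $\Lambda$ is a $q$-dissipative, $C^r$ robustly expansive
attractor without equilibria. We set $L=4/q$ and assume that $Lr$ is
smaller than an absolute constant, which is determined along the proof.

The letter $C$ stands for constants that may depend on $G$, $r$ and $L$,
but not on the field $Y\in\V$ or on the orbit considered. An exponent
written $O(1)$ is an \emph{absolute} positive constant. The numbers $Q$,
$Z$ and $n$ below are always assumed large enough to absorb the constants
$C$.

\subsection{Normalization and Poincar\'e maps}

The divergence of $G$ has negative integral for every invariant measure on
$\Lambda$. So a long time average of it is a negative function $-f$ near
$\Lambda$, and this average is the divergence of $G$ for another volume
form $\Omega$. The field $2G/f$ has divergence $-2$ for $f\Omega$. A smooth
time change affects neither the hypotheses nor the conclusion of
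Theorem~\ref{thm:A}, so we assume $\diver G=-2$ near $\Lambda$. Then
$\chi^+(\mu)<2/q$ for all $\mu$. By the uniform subadditive ergodic theorem
\cite{Sc} we can shrink $U$ and $\V$ so that $U$ is connected and
\begin{equation}\label{eq:L}
 \|D\psi_t(x)\|\le Ce^{Lt}\quad(t\ge0),\qquad |\diver Y+2|\le 10^{-2}
\end{equation}
for $Y\in\V$ and $x$ in a fixed neighborhood of $\overline U$. We take this
neighborhood free of equilibria and attracted to $\Lambda_Y$.

\subsubsection{Slabs}
As in \cite{BW}, choose finitely many disjoint, positively oriented flow
boxes $\{|z|\le3\}\times[0,t_0]\subset\RR^2\times\RR$ in which
$G=\partial_\tau$. We choose them so that each orbit in $U$ of each
$Y\in\V$ traverses one of the inner boxes $\{|z|<1\}\times[0,t_0]$ in every
time interval of length $C$. We use a Riemannian metric which is Euclidean
near the boxes.

Put $\tau_k=(1-2^{-k})t_0$. \emph{Slab $k$} is the part
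$\tau_k\le\tau\le\tau_{k+1}$ of the boxes, and $\Sigma_k=\{\tau=\tau_k\}$
is its entrance. Let $\chi_k\ge0$ be a bump function of integral one
supported in $(\tau_k,\tau_{k+1})$. Suppose that $Y=G$ on slab $k$, and let
$V$ be a compactly supported vector field on the discs. Adding
$\chi_k(\tau)V(z)$ to $Y$ replaces the trivial holonomy across the slab by
the time-one map of $V$, and
\begin{equation}\label{eq:plug}
 \|\chi_kV\|_{C^r}\le C2^{(r+1)k}\|V\|_{C^r}.
\end{equation}

\subsubsection{The cocycles}
Let $N_x=G(x)^\perp$. This is an oriented plane; $J$ denotes its rotation
by $\pi/2$ and $\wedge$ its area form. We identify a small disc of $N_x$
with its image under $\exp_x$. Given $Y\in\V$ and $x\in U$, write
$x_t=\psi_tx$. Let $P^j$ be the holonomy from $N_x$ to $N_{x_j}$, defined
as the composition of the holonomies over unit times, and let
$A^{s,t}:N_{x_s}\to N_{x_t}$ be the linear Poincar\'e flow. For $u\in N_x$
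we put
\begin{gather*}
 D_t=(\det A^{0,t})^{1/2},\qquad B^{s,t}=\frac{D_s}{D_t}A^{s,t},\\
 u_t=A^{0,t}u,\qquad \hat u_t=u_t/D_t,\qquad \kappa_t=|\hat u_t|^{-2}.
\end{gather*}
So $B$ has determinant one. By \eqref{eq:L}, for $t\ge0$,
\begin{equation}\label{eq:D}
 \begin{gathered}
 C^{-1}e^{-1.01t}\le D_t\le Ce^{-0.99t},\\
 C^{-1}\|A^{0,t}\|\le\|D\psi_t(x)\|\le C+C\int_0^t\|A^{0,s}\|\,ds.
 \end{gathered}
\end{equation}
Also, $P^n$ is defined on the disc of radius $C^{-1}e^{-2Ln}$, where its
first and second derivatives are bounded by $Ce^{Ln}$ and $Ce^{2Ln}$.

A solution $v_j$ of the cocycle $A$ with $u_j\wedge v_j=D_j^2$ has the form
\begin{equation}\label{eq:second}
 v_j=\kappa_jJu_j+\mu_ju_j,\qquad\text{where}\quad
 |\mu_{j+1}-\mu_j|\le C\kappa_j .
\end{equation}
Indeed, $\mu_{j+1}-\mu_j=
\kappa_j\langle A^{j,j+1}Ju_j,u_{j+1}\rangle/|u_{j+1}|^2$.

\subsection{Size and drop of an orbit segment}

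The \emph{size} of the segment $\{x_t:t\in I\}$ is the maximum of its
length $|I|$ and of the norms $\|D\psi_{t-s}(x_s)\|$, for $s\le t$ in $I$.
It is at most $Ce^{L|I|}$. The \emph{drop} of a vector $u$ on $I$ is
\[
 \max\{|\hat u_s|/|\hat u_t| : s\le t \text{ in } I\}.
\]
A large drop of an unstable vector indicates a near tangency.

\begin{lemma}\label{le:finite}
Consider a segment of $Y$ over $[0,m]$, $m\in\NN$, of size at most $Q$, and
a unit vector $u\in N_x$. Let $\delta=\|Y'-Y\|_{C^1}\le Q^{-O(1)}$.
\begin{enumerate}
\item The map $P^m$ has $C^2$ norm at most $Q^{O(1)}$ on a disc of radius
$Q^{-O(1)}$. Replacing $Y$ by $Y'$ changes the points $x_t$ and the maps
$D\psi_{t-s}(x_s)$ and $A^{s,t}$, $s\le t$, by at most $\delta Q^{O(1)}$.
\item If $u$ has drop at most $\Theta$, then
$\|A^{s,t}\|\le C(m+1)\Theta^2|u_t|/|u_s|$ for $s\le t$.
\item If $u$ has drop at most $Q$, then $P^m/|u_m|$ has $C^2$ norm at most
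$Q^{O(1)}$ on a disc of radius $Q^{-O(1)}$. Replacing $Y$ by $Y'$ changes
$P^m$ on this disc by at most $\delta Q^{O(1)}|u_m|$, and changes $u_t$ by
at most $\delta Q^{O(1)}|u_t|$. The drop of $u$ at most doubles.
\end{enumerate}
\end{lemma}

\begin{proof}
Take at most $Q$ maps $F_i$ fixing the origin, with $\|D^2F_i\|\le Q$, such
that all products of consecutive $DF_i(0)$ have norm at most $Q$. By
variation of constants, changing each factor by $\eta\le Q^{-3}$ changes
each product by at most $2\eta Q^3$, and keeps it below $2Q$. By induction,
an orbit starting at $|z|\le Q^{-6}$ stays within $2Q|z|$ of the origin and
all its derivatives are at most $2Q$. The chain rule then bounds the second
derivatives of the compositions by $Q^{O(1)}$. In the same way, a $C^1$
change of size $\delta$ in the $F_i$ changes the compositions by at most
$\delta Q^{O(1)}$ in $C^1$. Applied to the time-one map and to the unit
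time holonomies $P_i$, this proves (1).

For (2), take $\mu_i=0$ in \eqref{eq:second}. This gives
$|A^{i,j}Ju_i|\le C|u_j|\sum_{l=i}^j\kappa_l/\kappa_i$, and
$\kappa_l/\kappa_i\le\Theta^2$.

For (3), apply the first paragraph to $F_i(z)=P_i(|u_i|z)/|u_{i+1}|$. The
second derivatives are at most $C|u_i|\le CQ$, and the products are at most
$CQ^3$ by (2). By (1), passing to $Y'$ changes each $F_i$ by
$\delta Q^{O(1)}$ in $C^1$, and changes $\log D_t$ by $\delta Q^{O(1)}$.
\end{proof}

\subsection{Stable curves}

Let $u\in N_x$ be a unit vector and $m\in\NN\cup\{\infty\}$. Define
\begin{equation}\label{eq:K}
 S_j=\sum_{i=j}^m\kappa_i,\qquad w_j=|u_j|S_j^{1/2},\qquad
 K=\sum_{j=0}^m\frac{w_j^3}{D_j^2}
  =\sum_{j=0}^mD_j\Big(\frac{S_j}{\kappa_j}\Big)^{3/2}.
\end{equation}

\begin{lemma}\label{le:stable}
If $K<\infty$, there is a $CK$-Lipschitz function $h$ on
$\{|\xi|\le C^{-1}K^{-2}\}$, with $h(0)=0$, such that the points
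$z=\xi Ju+h(\xi)u$ satisfy
\[
 |P^jz|\le CK|\xi|\min\{w_j,e^{-j/2}\},\qquad 0\le j\le m .
\]
\end{lemma}

\begin{proof}
Let $v_j$ be the solution \eqref{eq:second} with $\mu_m=0$, understood as a
limit if $m=\infty$. Then $|v_j|\le C|u_j|S_j$, and therefore
\begin{equation}\label{eq:green}
 |u_i|\,|v_j|\le Cw_iw_j\qquad (i\le j).
\end{equation}
Write an orbit as $z_i=A^{i-1,i}z_{i-1}+F_i$, where
$|F_i|\le C|z_{i-1}|^2$. Any solution of
\begin{equation}\label{eq:LP}
 z_j=\xi v_j+\sum_{1\le i\le j}\frac{u_i\wedge F_i}{D_i^2}\,v_j
 -\sum_{j<i\le m}\frac{F_i\wedge v_i}{D_i^2}\,u_j
\end{equation}
is an orbit, and $z_0-\xi Ju$ is a multiple of $u$. We use the norm
$\sup_j|z_j|/w_j$. The first term has norm at most $Cw_0|\xi|$. By
\eqref{eq:green} and $w_i\le Cw_{i-1}$, the two sums define a
$CK\varrho$-Lipschitz map on the ball of radius $\varrho$, which vanishes
at $0$. Now $w_j\le K^{1/3}D_j^{2/3}$. So for
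$|\xi|\le C^{-1}K^{-2}$ the right hand side is a contraction of the ball of
radius $2Cw_0|\xi|$, and its fixed point has the stated properties.
\end{proof}

\subsection{First consequences of robust expansiveness}

Since there are no equilibria, Definition~\ref{def:exp} provides
$\delta_0>0$ such that, for all $Y\in\V$, $x\in\Lambda_Y$ and $z\in N_x$,
\begin{equation}\label{eq:E}
 |P^jz|\le\delta_0\ \text{ for all } j\in\ZZ\quad\Longrightarrow\quad z=0 .
\end{equation}
Note that the orbit of such a $z$ stays near $U$, so it lies in
$\Lambda_Y$. We use expansiveness only through \eqref{eq:E}. By
compactness, for each $Y\in\V$ and $\rho>0$ there is $N$ such that, along
orbits in $U$,
\begin{equation}\label{eq:U}
 |P^jz|\le\delta_0\ \text{ for } 0\le j\le 2N
 \quad\Longrightarrow\quad |P^Nz|<\rho .
\end{equation}
A \emph{saddle} or a \emph{sink} always means a hyperbolic periodic orbit
of that type.

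\begin{lemma}\label{le:nosink}
The attractor contains a saddle. After shrinking $\V$, no $Y\in\V$ has a
sink in $U$. All periodic orbits in $\Lambda$ are saddles.
\end{lemma}

\begin{proof}
Let $x\in\Lambda$ have a dense forward orbit. Suppose that all forward
images of some disc around $0\in N_x$ lie within $\delta_0$ of the origin.
They shrink to the origin by \eqref{eq:U}. A close return of $x$ then maps
the disc into itself, and $x$ is asymptotic to the periodic orbit of a
fixed point of this return map. This is excluded. Hence there are
arbitrarily short segments through $0\in N_x$ whose images reach the
distance $\delta_0$, necessarily after long times. A Hausdorff limit of the
first such images is a nontrivial continuum in $\Lambda$ contained in a
cross-section. So $\dim\Lambda\ge2$.

An expansive flow on a compact space of dimension greater than one has
positive entropy \cite{ACP}. By the variational principle, Ruelle's
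inequality and dissipation, $\Lambda$ carries a hyperbolic measure of
saddle type. It therefore contains a saddle \cite{Ka,LY}. We shrink $\V$ so
that this saddle persists.

Suppose that $Y\in\V$ has a sink in $U$, with basin $\mathcal B$. Fix
$\delta_1<\delta_0$, small in terms of this sink. For
$x\in\mathcal B\cap U$ and $z\in N_x$ consider the closed set
\[
 I=\{s\in[0,1]: |P^j(sz)|\le\delta_1\text{ for all } j\ge0\}.
\]
If $s\in I$, then $sz\in\mathcal B$, and $P^j\to0$ uniformly near $sz$. If
moreover $|z|$ is below a constant independent of $x$, then \eqref{eq:U}
gives $|P^j(sz)|<\delta_1/2$ for all $j$. So $I$ is open, and
$z\in\mathcal B$. Thus $\mathcal B$ contains a ball of fixed radius around
each of its points in $U$. As $U$ is connected, $U\subset\mathcal B$. This
is impossible, because $U$ contains a saddle.

Finally, the multipliers of a periodic orbit have product less than one. If
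it were not a saddle, both would have modulus at most one, and a $C^\infty$
small perturbation would turn it into a sink.
\end{proof}

\begin{lemma}\label{le:arcs}
Let $\cO$ be a saddle of $G$. For every small $\delta_1>0$ there is
$\delta_2>0$ such that each $y\in W^u(\cO)$ is an endpoint of an arc in
$W^u(\cO)\cap N_y$ with the following properties: it contains a point $z$
with $|z|\ge\delta_2$, and all its images under $P^j$, $j\le0$, lie within
$\delta_1$ of the origin.
\end{lemma}

\begin{proof}
Write $y=\phi_ny_0$, with $y_0$ very close to $\cO$. Move $z$ away from $0$
along $W^u_\loc(\cO)\cap N_{y_0}$ until $\sup_{j\le n}|P^jz|$ first equals
$\delta_1$. By \eqref{eq:U} with $\rho=\delta_1$, the supremum is attained
at some $j>n-N$. So $|P^nz|\ge C^{-N}\delta_1$, and we take the image under
$P^n$ of the arc described by $z$.
\end{proof}

The next lemma turns strong dissipation into a gain that exceeds the cost
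of our perturbations.

\begin{lemma}\label{le:gain}
For $Y\in\V$, every segment in $U$ of size at least $Z$ has times $s\le t$
with $\|B^{s,t}\|\ge Z^{1/(20L)}$.
\end{lemma}

\begin{proof}
Let $\beta$ be the maximum of $\|B^{s,t}\|$ on the segment. By \eqref{eq:D}
there is an integer $k\le2\log\beta+C$ such that $\|A^{s,s+k}\|\le1/10$
throughout the segment. Hence all derivatives of the flow along the segment
are at most $Cke^{Lk}$.

Each holonomy over time $k$ is $\frac15$-Lipschitz on the disc of radius
$\rho=C^{-1}e^{-2Lk}$. If two of the points $x_{ik}$ were within $\rho/10$
of each other, the corresponding return map would have an attracting fixed
point, against Lemma~\ref{le:nosink}. So the length of the segment is at
most $Ck\rho^{-3}$. Altogether $Z\le Cke^{6Lk}\le C\beta^{13L}$.
\end{proof}

\section{Proof of hyperbolicity}\label{sec:main}

Fix $\eps=10^{-5}$. We say that a saddle $\cO$ of $G$ has \emph{fast
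tangencies} if, for any local unstable manifold $W^u_\loc(\cO)$ and for
arbitrarily large $n$, there are $y\in W^u_\loc(\cO)$ and a vector
$e\in N_y$, tangent to $W^u(\cO)$, whose drop on $[0,n]$ is at least
$e^{\eps n}$. The proof has two halves.

\begin{theorem}\label{thm:fast}
Let $\cO_0\subset\Lambda$ be a saddle and $X=\overline{W^u(\cO_0)}$. If the
linear Poincar\'e flow has no dominated splitting over $X$, then some
saddle in $\Lambda$ has fast tangencies.
\end{theorem}

\begin{theorem}\label{thm:nofast}
No saddle in $\Lambda$ has fast tangencies.
\end{theorem}

We first show how these two theorems give the main results.

\subsection{Proof of Theorem~\ref{thm:A} and of its corollaries}

Hyperbolic attractors are $C^1$ robustly expansive; see e.g.\ \cite{AC}.
Conversely, Lemma~\ref{le:nosink} gives a saddle $\cO_0$, and the two
theorems above give a dominated splitting over
$X=\overline{W^u(\cO_0)}$. We use \cite[Theorem B]{ARH}: for a $C^2$ flow
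on a $3$-manifold, a compact invariant set without equilibria which has a
dominated splitting, and whose periodic orbits are all saddles, is the
union of a hyperbolic set and of finitely many tori carrying irrational
flows. Such tori contradict \eqref{eq:E}, so $X$ is hyperbolic.

The stable manifolds of the points of $W^u_\loc(\cO_0)\subset X$ fill a
neighborhood of $\cO_0$. The dense orbit of $\Lambda$ enters this
neighborhood, so its $\omega$-limit set $\Lambda$ is contained in $X$. This
proves Theorem~\ref{thm:A}.

For Corollary~\ref{cor:B}, suspend the diffeomorphism $f$. A field which is
$C^r$ close to the suspension has a return map $C^r$ close to $f$, so a
common expansivity constant yields \eqref{eq:E}.

In Corollary~\ref{cor:C}, the set $\Lambda$ is expansive and has no
equilibria. Take two orbits in $\Lambda_Y$ as in \eqref{eq:E}, with
$\delta_0$ small. An equivalence close to the inclusion carries them to two
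orbits in $\Lambda$ which stay close, and these differ by a short time
shift. So the original two points of $N_x$ are joined by an orbit arc of
small diameter, and they coincide. Thus \eqref{eq:E} holds uniformly near
$G$, and $\Lambda$ is hyperbolic. \qed

\subsection{Proof of Theorem~\ref{thm:fast}}

Only the flow of $G$ appears in this subsection.

\subsubsection{A critical vector}
By a theorem of Sacker and Sell \cite{SS}, a linear cocycle over a compact
base with no nonzero bounded solution has an exponential dichotomy over
each minimal set. It has one over the whole base if the stable rank is the
same on all minimal sets.

Suppose that $e^{t/10}A^{0,t}$ has no nonzero bounded solution over $X$. The
stable rank over a minimal set is not $0$, by \eqref{eq:D}. It is not $2$,
since uniform contraction along a recurrent orbit produces a sink. So there
is a dichotomy of rank one over $X$, that is, a dominated splitting,
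contrary to the hypothesis. Hence there are $c\in X$ and a unit vector
$v\in N_c$ with
\begin{equation}\label{eq:crit}
 |v_t|\le Ce^{-t/10}\qquad\text{for all } t\in\RR .
\end{equation}

\begin{claim}\label{cl:drop}
For infinitely many $n$, the drop of $v$ on $[0,n]$ exceeds $e^{n/100}$.
\end{claim}

\begin{proof}
Otherwise Lemma~\ref{le:finite}(2) gives
$\|A^{i,j}\|\le C_1e^{3j/100}|v_j|/|v_i|$ for $0\le i\le j$. Since
$\sum_ie^{6i/100}|v_i|<\infty$, variation of constants and induction give
\[
 |P^jz|\le2C_1|z|e^{3j/100}|v_j|\le C|z|\qquad(j\ge0)
\]
for all small $z\in N_c$. Take $y\in W^u(\cO_0)$ very close to $c$, and
$y'\ne y$ very close to $y$ on the arc of Lemma~\ref{le:arcs}. These two
points violate \eqref{eq:E}.
\end{proof}

\subsubsection{Stable curves in the past of $c$}
Call $(x,u,m)$ a \emph{Pliss triple} if $x\in X$, $u\in N_x$ is a unit
vector, and $|u_j|\ge e^{-j/5}$ for $0\le j\le m\le\infty$. Then
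$w_j\le Ce^{(L-0.79)j}$, so $K\le C$. Lemma~\ref{le:stable} gives a graph
$\sigma(x,u,m)$ over a fixed interval $|\xi|\le\rho_1$, on which
$|P^jz|\le C|\xi|e^{-j/2}$. The graphs are uniformly Lipschitz. They depend
continuously on the triple, because a limit of solutions of \eqref{eq:LP}
solves the limit equation, by dominated convergence.

Let $n$ be as in Claim~\ref{cl:drop}, and put $\ell(i)=\log|v_{-i}|-i/5$.
By \eqref{eq:L} and \eqref{eq:crit}, $\ell\ge-25n$ on $[0,100n]$, while
$\ell(300n)\le-29n$. The increments of $\ell$ are bounded. So at least
$n/C$ integers $m\in(100n,300n]$ satisfy $\ell(m)=\min_{[0,m]}\ell$. For
each of them
\begin{equation}\label{eq:triple}
 (c_{-m},\,v_{-m}/|v_{-m}|,\,m)
\end{equation}
is a Pliss triple.

Pass to a subsequence of these $n$ along which the uniform measures on
$\{(c_{-m},v_{-m}/|v_{-m}|):0<m\le300n\}$ converge. The limit $\nu$ is
invariant under the time-one map on the unit circle bundle of $N$. Let
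$\cZ$ be the compact set of limits of the first two entries of the triples
\eqref{eq:triple}, as $n\to\infty$ along this subsequence. Then
$\nu(\cZ)>0$, and each $(z,u)\in\cZ$ has a curve
$\sigma(z,u)=\sigma(z,u,\infty)$.

\begin{claim}\label{cl:cross}
There are a saddle $\cO\subset\Lambda$ and a compact arc
$\Gamma\subset W^u(\cO)$ such that, for infinitely many $n$, the curve of
one of the triples \eqref{eq:triple} meets $\phi_{[-1,1]}(\Gamma)$.
\end{claim}

\begin{proof}
We compare nearby cross-sections by projecting along the flow. By
continuity of the curves, it suffices to find $\Gamma$ which passes from
one side to the other of the curve of some point of $\cZ$, while staying
over the interior of its domain. By Poincar\'e recurrence, some
$(z,u)\in\cZ$ is accumulated by its own forward iterates lying in $\cZ$.

If $z$ is periodic, then its orbit $\cO$ is a saddle and $\sigma(z,u)$ is a
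piece of its stable manifold. We take a local unstable arc.

Suppose that $z$ is not periodic. Then the curves of two distinct returns
close to $(z,u)$ are disjoint. Indeed, a common point would give
$d(\phi_{t+T}z,\phi_tz)\le Ce^{-t/2}$ for some $T\neq0$. The orbit of $z$
would converge to a periodic orbit and, being recurrent, would be periodic.

Fix $\delta_1$ much smaller than $\rho_1$ and $\delta_0$. Take $\delta_2$
from Lemma~\ref{le:arcs}, then $N$ from \eqref{eq:U} with $\rho=\delta_2$,
and then $\eta>0$ very small. Choose three returns whose curves, seen in
$N_z$, are graphs $h_1<h_2<h_3$ over $|\xi|\le\rho_1/2$ within $\eta$ of
$\sigma(z,u)$. The base point of the middle one lies in $X$. So there is
$y\in W^u(\cO_0)$ near it, strictly between $h_1$ and $h_3$.

Let $\Gamma$ be the arc of Lemma~\ref{le:arcs} at $y$. If $\Gamma$ stayed
within $\eta$ of $\sigma(z,u)$, its first $N$ forward images would have
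diameter at most $C\delta_1+C^N\eta<\delta_0$. Its backward images are
small as well, and this contradicts \eqref{eq:U}. So a subarc of $\Gamma$
crosses $h_1$ or $h_3$.
\end{proof}

\subsubsection{Transfer of the drop}
Let $y\in W^u(\cO)$ be a point of intersection given by
Claim~\ref{cl:cross}, and index its orbit by the times of the orbit of $c$,
starting at $-m$. Since $m>100n$, the two orbits are $e^{-44n}$-close on
$[-10n,n]$. Their linear holonomies over subintervals differ by at most
$e^{-40n}$, and have conorms at least $e^{-25n}$. So, up to a bounded
factor, a vector tangent to $W^u(\cO)$ has the same drop on $[-10n,n]$ as
some solution $e_t$ along the orbit of $c$.

Suppose that this drop is at most $e^{n/200}$. The area
$\hat e_t\wedge\hat v_t$ is constant, so \eqref{eq:crit} gives
\[
 |\sin\angle(e_0,v_0)|\le
 \frac{|\hat e_{-10n}|}{|\hat e_0|}\,|\hat v_{-10n}|\le e^{-8n}.
\]
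Since $\|(B^{0,t})^{\pm1}\|\le e^{2n}$ for $0\le t\le n$, the drops of $e$
and $v$ on $[0,n]$ agree up to a bounded factor. This contradicts
Claim~\ref{cl:drop}.

Hence the unstable vector has drop at least $C^{-1}e^{n/200}$. A bounded
backward iterate of $y$ lies in $W^u_\loc(\cO)$, and from there the drop
occurs within time $302n$. As $302\eps<1/200$, the saddle $\cO$ has fast
tangencies. \qed

\section{Rotating the derivative in the $C^r$ topology}\label{sec:rot}

\subsection{A monotone family}

\begin{lemma}\label{le:family}
There is $a_0\ge10$, at most an absolute multiple of $r$, with the
following property. Let $Y\in\V$ coincide with $G$ on slab $k$. Consider a
segment of size at most $Q$, where $Q\ge 2^k$, starting at a point $x$
outside slab $k$. Then there is a family $Y_s=Y+s\chi_kV$,
$|s|\le Q^{-a_0}$, with
\[
 \|Y_s-Y\|_{C^r}\le|s|Q^{a_0},
\]
and there are crossings $x_0(s),\dots,x_l(s)$ of $\Sigma_k$ by the
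$Y_s$-orbit of $x$, which cut the segment into at most $CQ$ pieces of
bounded length, such that the linear holonomies $A_i(s)$ from $x_i(s)$ to
$x_{i+1}(s)$ satisfy
\begin{equation}\label{eq:mono}
 \|A_i(s)^{-1}\partial_sA_i(s)-J\|\le\tfrac12 .
\end{equation}
\end{lemma}

We call $x_0,\dots,x_l$ the \emph{marked crossings}.

\begin{proof}
Let $F$ be the set of crossings of $\Sigma_k\cap\{|z|\le2\}$ by the segment.
It has at most $CQ$ points. Let $d$ be a negative power of $Q$, with a large
absolute exponent. The components of the $3d$-neighborhood of $F$ have
diameter at most $CQd$. Mark those that meet $\{|z|\le1\}$, together with
the crossings they contain, and choose a point $z_*$ in each marked
component.

Let $V(z)=J(z-z_*)$ on the $d$-neighborhood of the crossings in that
component, and cut $V$ off inside their $2d$-neighborhood by a mollified
indicator function. Then $\|V\|_{C^r}\le CQd^{1-r}$, and \eqref{eq:plug}
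gives the bound on $Y_s-Y$.

As long as the crossings have moved by less than $d$, the orbit undergoes a
rigid rotation by the angle $s$ at each marked crossing, and nothing at the
others. Each rotation moves the point with speed at most $CQd$ with respect
to $s$. The estimate in the proof of Lemma~\ref{le:finite} gives
$|\partial_sx_i|\le dQ^{O(1)}$, with an exponent independent of $d$, and
likewise at the unmarked crossings. So the crossings do move by less than
$d$ for $|s|\le Q^{-a_0}$.

Finally, $A_i(s)=DF_i\cdot e^{sJ}$. Here $F_i$ is a $Y$-holonomy over a
bounded time, evaluated at a point that moves with speed at most
$dQ^{O(1)}$. This gives \eqref{eq:mono}, by the choice of $d$.
\end{proof}

\begin{lemma}\label{le:wegner}
Let $t\le Q^{-a_0}$. Let $y_i(s)$ be a solution of $y_{i+1}=A_i(s)y_i$ such
that $y_{i_0}\ne0$ does not depend on $s$, and let $\alpha_i(s)$ be its
argument. For $i\ne i_0$,
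\begin{equation}\label{eq:prufer}
 \sum_{k\text{ between }i_0\text{ and }i}|\hat y_k|^2
 \le C|\alpha_i'|\,|\hat y_i|^2,
 \qquad \int_{-t}^t|\alpha_i'|\,ds\le CQ ,
\end{equation}
where the sum includes both ends. The set of $s\in[-t,t]$ for which $y$ has
drop greater than $1/t$ on the part of the segment after $x_{i_0}$ has
measure less than $t/10$.
\end{lemma}

\begin{proof}
We have $|\hat y_i|^2\alpha_i'=\hat y_i\wedge\partial_s\hat y_i$. From $i$
to $i+1$ this quantity increases by
$\hat y_i\wedge A_i^{-1}(\partial_sA_i)\hat y_i\ge|\hat y_i|^2/2$, and it
vanishes at $i_0$. Consecutive $|\hat y_k|$ are comparable, so the first
inequality follows, and each $\alpha_i$ is monotone.

The action of $A_i(s)$ on arguments is increasing, commutes with the
translation by $\pi$, and varies by $O(t)$ with $s$. So the length of the
range of $\alpha_i$ grows by at most $\pi+1$ at each step away from $i_0$.
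This gives the second inequality.

If $|\hat y_k|>t^{-2/3}|\hat y_i|$ for some $i_0\le k<i$, then
$|\alpha_i'|\ge C^{-1}t^{-4/3}$. By Chebyshev's inequality, this happens
for some $i$ only on a set of measure at most $CQ^2t^{4/3}<t/10$.
\end{proof}

\subsection{Creating a stable curve}

We fix $a\ge6a_0$, a large absolute multiple of $r$. If $Q\le Z^3$ and
$t=Z^{-a}$, then $\|Y_s-Y\|_{C^r}\le t^{1/2}$ for $|s|\le t$. We also fix a
large absolute constant $\lambda$; its last requirement appears at the end
of Section~\ref{sec:fold}. The assumption that $Lr$ is small now means that
$La\lambda^2$ is smaller than an absolute constant.

\begin{proposition}\label{pr:real}
Let $Y_0$ be sufficiently $C^r$ close to $G$, and equal to $G$ on the slabs
$k\ge2$. Let $c\in\Sigma_1\cap U$, let $u\in N_c$ be a unit vector, and put
$t=Z^{-a}$. Suppose that the segment of $c$ over $[0,m]$ has size between
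$Z/C$ and $Z^4$, and that $u$ has drop at most $1/t$ on it. Then there is
$Y\in\V$ with $\|Y-Y_0\|_{C^r}\le t^{\lambda/3}$ for which the quantities
\eqref{eq:K}, taken over the whole forward orbit of $(c,u)$, satisfy
\[
 K\le t^{-5}\qquad\text{and}\qquad S_m\le t^{\lambda}.
\]
\end{proposition}

\begin{proof}
Put $Z_k=Z^{\lambda^k}$, $n_{-1}=0$ and $n_0=m$. Given $Y_{k-1}$ and
$n_{k-1}$, let $n_k$ be the first integer such that the $Y_{k-1}$-orbit of
$c$ has size at least $Z_k$ over $[n_{k-1},n_k]$. Its size over $[0,n_k]$
is at most $CZ_kZ_{k-1}^4\le Z_k^2$. Lemmas~\ref{le:family}
and~\ref{le:wegner}, applied in slab $k+1$, give a field $Y_k$ with
$\|Y_k-Y_{k-1}\|_{C^r}\le Z_k^{-a/2}$ for which $u$ has drop at most
$Z_k^a$ on $[0,n_k]$.

The fields $Y_k$ converge in $C^r$ to some $Y\in\V$, with
$\|Y-Y_k\|_{C^r}\le2Z_k^{-\lambda a/2}$. From now on all quantities refer to
$Y$. By Lemma~\ref{le:finite} and the choice of $a$ and $\lambda$, for
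every $k\ge0$ the size over $[n_{k-1},n_k]$ is at least $Z_k^{1/2}$, and
the drop of $u$ on $[0,n_k]$ is at most $\Theta_k=2Z_k^a$.

Lemma~\ref{le:gain} gives $s\le s'$ in $[n_{k-1},n_k]$ with
$\|B^{s,s'}\|\ge Z_k^{1/(40L)}$. By Lemma~\ref{le:finite}(2),
\[
 \frac{|\hat u_{n_k}|}{|\hat u_{n_{k-1}}|}\ge
 \Theta_k^{-2}\frac{|\hat u_{s'}|}{|\hat u_s|}\ge
 \frac{\|B^{s,s'}\|}{C\Theta_k^5},
 \qquad\text{so}\qquad
 \frac{\kappa_{n_k}}{\kappa_{n_{k-1}}}\le Z_k^{-1/(25L)} .
\]
For $j\le n_k$ we also have
$\sum_{i=j}^{n_k}\kappa_i\le(n_k+1)\Theta_k^2\kappa_j\le Z_k^{3a}\kappa_j$.
Summing over the successive intervals gives
$S_{n_k}\le2Z_{k+1}^{3a}\kappa_{n_k}$. In particular
$S_m\le2Z^{3a\lambda-1/(25L)}\le t^\lambda$.

For $n_{k-1}\le j\le n_k$ we obtain
\begin{equation}\label{eq:tail}
 \frac{S_j}{\kappa_j}\le
 Z_k^{3a}+2Z_{k+1}^{3a}\frac{\kappa_{n_k}}{\kappa_j}\le Z_{k+1}^{4a}.
\end{equation}
We claim that $S_j/\kappa_j\le2Z^{3a}e^{j/10}$ for all $j$. There are three
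cases.
\begin{itemize}
\item If $k\ge1$, then $j\ge n_{k-1}\ge(\log Z_{k-1})/(3L)$ by \eqref{eq:L}.
So $Z_{k+1}^{4a}=Z_{k-1}^{4a\lambda^2}\le e^{j/10}$.
\item If $k=0$ and $j\ge(\log Z)/(100L)$, then again
$Z_1^{4a}\le e^{j/10}$.
\item If $k=0$ and $j<(\log Z)/(100L)$, then
$\kappa_m/\kappa_j\le CZ^{-1/(25L)}e^{3j}\le CZ^{-1/(100L)}$. So the second
summand in \eqref{eq:tail} is less than one.
\end{itemize}
By \eqref{eq:K} and \eqref{eq:D}, the claim gives
$K\le CZ^{9a/2}\le t^{-5}$.
\end{proof}

\section{Unfolding a fast tangency}\label{sec:fold}

Here we prove Theorem~\ref{thm:nofast}. Suppose that $\cO$ has fast
tangencies. Fix a small local unstable manifold and take $y$, $e$ and a
very large $n$ as in the definition. We construct a field $Y$, tending to
$G$ in $C^r$ as $n\to\infty$, which violates \eqref{eq:E}. Put
\[
 t=e^{-\eps n/2},\qquad Z=t^{-1/a}.
\]

Let $x$ be a point outside the boxes, on the backward orbit of $y$, at a
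time within $C$ of $-100n$. We keep the time origin at $y$. Since $La$ is
small, the segment from $x$ to $\phi_ny$ has size at most
$Ce^{101Ln}\le Z$. Extend it up to the first time $T$ for which the size
over $[n,T]$ reaches $Z$. The whole segment has size at most $Q=Z^3$. We
apply Lemma~\ref{le:family} to it, with the field $G$ and slab $1$.

\subsection{Choice of the parameter}

Since $e$ has drop at least $t^{-2}$, there are marked crossings $j<i_*$
such that, for $G$,
\begin{equation}\label{eq:peak}
 |\hat e_i|\le|\hat e_j|\quad(i\le i_*),\qquad
 |\hat e_{i_*}|\le Ct^2|\hat e_j| .
\end{equation}
The time of $x_j$ lies in $[-C,n+C]$, because $\hat e$ decays backwards in
$W^u_\loc(\cO)$. By \eqref{eq:L} and \eqref{eq:D}, the time from $x_j$ to
$x_{i_*}$ is at least $\eps n/2$. Put $v=e_j/|e_j|$, and let $u$ be defined
by $Ju=v$. We regard both as constant vectors on the disc of $\Sigma_1$
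that contains $x_j$.

The next claim says that we can remove the later deep tangencies and keep
most of the tangency at $x_j$.

\begin{claim}\label{cl:param}
There is $s\in[-t,t]$ such that, for the field $Y_s$ and the point
$c=x_j(s)$:
\begin{enumerate}
\item the image at $c$ of the unstable direction at $x$ makes an angle at
most $2t^{1/4}$ with the line of $v$;
\item $u\in N_c$ has drop at most $1/t$ on the rest of the segment;
\item the linear holonomy $A$ from $c$ to the end of the segment satisfies
$|Av|\le Ct^{1/4}|Au|$.
\end{enumerate}
\end{claim}

\begin{proof}
Consider three solutions $y_i(s)$: the one with $y_0=e_0$, and the two for
which $y_l$ is a coordinate vector at the last marked crossing. Rescale
each so that $|\hat y_j|=1$, and rescale the unperturbed solution so that
$|\hat e_j|=1$.

The matrices of $B$ have determinant one and change by $O(t)$ with $s$. So
$W_i=\hat e_i\wedge\hat y_i$ satisfies
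$|W_{i+1}-W_i|\le Ct|\hat e_i||\hat y_i|$. For the first solution $W_0=0$,
and for the other two $|W_{i_*}|\le t|\hat y_{i_*}|$. We sum from $0$, or
from $i_*$, to $j$. By \eqref{eq:peak}, the Cauchy--Schwarz inequality and
\eqref{eq:prufer}, in all three cases
\[
 |\sin\angle(v,y_j)|=|W_j|\le Ct\sum_i|\hat y_i|
 \le Ct\,(Q|\alpha_j'|)^{1/2}.
\]
Where the sine exceeds $t^{1/4}$ we thus have
$|\alpha_j'|\ge t^{-3/2}/(CQ)$. By \eqref{eq:prufer}, this happens on a set
of measure at most $CQ^2t^{3/2}<t/10$.

We discard these three sets and the set given by Lemma~\ref{le:wegner} for
$u$. Any remaining $s$ satisfies (1) and (2). Moreover, each row of the
holonomy matrix from $x_j$ to $x_l$ vanishes on a line within $2t^{1/4}$ of
that of $v$. This gives (3).
\end{proof}

Write $Y_1=Y_s$. Then $\|Y_1-G\|_{C^r}\le t^{1/2}$. Since $a$ is large,
Lemma~\ref{le:finite}(1) shows that the segment and its derivatives have
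changed by less than $t^{2/5}$. In particular its size is at most $Z^4$.

\subsection{The orbit does not return close to $c$}

\begin{claim}\label{cl:sep}
There is $R=Z^{-O(1)}$ such that the following points are at distance
greater than $3R$ from $c$:
\begin{enumerate}
\item all other crossings of $\Sigma_1$ by the $Y_1$-segment;
\item all points of $\cO\cup\phi_{(-\infty,-n]}(y)$.
\end{enumerate}
\end{claim}

\begin{proof}
In this proof we put the time origin at the crossing $j$. Let
$\theta=10\log Z$, which is much smaller than $\eps n$. For $G$, the
estimate \eqref{eq:peak} gives $|B^{0,\pm\theta}v|\le C$. If $w$ is a unit
vector at time $-\theta$, the component of $B^{-\theta,0}w$ along $u$ has
modulus $|w\wedge B^{0,-\theta}v|\le C$. Hence
$\|B^{-\theta,\theta}\|\le C(\|B^{-\theta,0}\|+\|B^{0,\theta}\|)$, and
\begin{equation}\label{eq:window}
 \|A^{-\theta,\theta}\|\le Ce^{(L-0.99)\theta}\le Z^{-9}.
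\end{equation}
The same bound holds for $Y_1$ at $c$, up to a factor $2$. The maps
$\psi_{\pm\theta}$ are $Z^{21}$-Lipschitz near $c$, by \eqref{eq:L}.

Suppose that $d(c_\tau,c)\le 3Z^3R$ at a time $\tau$ of the segment with
$|\tau|\ge2\theta$. Consider the interval $[-\theta,\tau-\theta]$ if
$\tau>0$, and $[\tau+\theta,\theta]$ if $\tau<0$. It contains
$[-\theta,\theta]$ at one of its ends, so its linear holonomy has norm at
most $CZ^{-5}$. Its endpoints are within $3Z^{24}R$ of each other. If the
exponent in $R$ is large, Lemma~\ref{le:finite}(1) shows that the return map
contracts a disc into itself. This is a sink, against
Lemma~\ref{le:nosink}.

Suppose now that $c_\tau$ is another crossing, with $|\tau|<2\theta$ and
$d(c_\tau,c)\le3R$. Then $|\tau|\ge t_0/2$. By \eqref{eq:L}, a multiple
$\tau'\in[2\theta,4\theta]$ of $|\tau|$ satisfies
$d(c_{\tau'},c)\le3Z^3R$, which was just excluded. This proves (1).

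At a point as in (2), the $G$-orbit over $[-\theta,\theta]$ lies in
$W^u_\loc(\cO)$, so $\|A^{-\theta,\theta}\|\ge C^{-1}$. This norm is a
$Z^{O(1)}$-Lipschitz function of the point, so (2) follows from
\eqref{eq:window}.
\end{proof}

By the choice of $a$, we have $t^{1/10}\le R^{r}$.

\subsection{Two almost tangent curves}

On $N_c$ we use the coordinates $z=\xi v+\eta u$. Put $\rho=e^{-bn}$, where
$b\ge10$ is a large absolute constant.

\subsubsection{The unstable curve}
Let $\cO_1$ be the continuation of $\cO$ for $Y_1$. In the projective
bundle of $N$, the tangent lines to $W^u_\loc(\cO_1)$ form the local
unstable manifold of a hyperbolic periodic orbit, whose stable exponents
are less than $-1.9$. The $Y_1$-orbit of $x$, with its initial unstable
direction, remains in a small neighborhood of that periodic orbit until
time $0$. At time $0$ it is therefore within $Ce^{-100n}$ of a point of
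$W^u_\loc(\cO_1)$ and of its tangent line.

The holonomy from time $0$ to $c$ has $C^2$ norm at most $e^{n/10}$ and
conorm at least $e^{-5n/2}$. It sends the local unstable curve to a curve
of curvature at most $e^{6n}$. By Claim~\ref{cl:param}(1), the set
$W^u(\cO_1)\cap N_c$ contains a graph $\eta=\omega(\xi)$, $|\xi|\le\rho$,
with
\[
 |\omega(0)|\le e^{-50n},\qquad|\omega'|\le t^{1/5}.
\]
All backward holonomy images of this graph have diameter at most $e^{-6n}$.
They stay within $t^{1/3}$ of the $G$-orbit of $y$. For negative times this
is because the local unstable curves are contracted backwards. By
Claim~\ref{cl:sep}, none of their earlier crossings of $\Sigma_1$, and no
point of $\cO_1$, is within $2R$ of $c$.

\subsubsection{The approximate stable curve}
Let $m$ be the integer part of the length of the segment after $c$. The
size of this part lies between $Z/C$ and $Z^4$. For the field $Y_1$ and the
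base point $c$, put
\[
 H(z)=\langle P^mz,u_m\rangle/|u_m|^2 .
\]
By Claim~\ref{cl:param} and Lemma~\ref{le:finite}(3), $H$ has $C^2$ norm at
most $t^{-O(1)}$ on a disc of radius $t^{O(1)}$, and
\[
 H(0)=0,\qquad\partial_\eta H(0)=1,\qquad
 |\partial_\xi H(0)|\le Ct^{1/4}.
\]
For $b$ large, we have $\partial_\eta H\ge1/2$ on the disc
$\mathcal D=\{|z|\le t^{-6}\rho\}$. Over $|\xi|\le2\rho$, the set
$\{H=0\}\cap\mathcal D$ is then a graph $\eta=h_0(\xi)$, with $h_0(0)=0$ and
$|h_0'|\le t^{1/5}$. We also take $b$ so large that $\rho\le t^{11}$. By
Claim~\ref{cl:sep}, the later crossings of $\Sigma_1$ by the orbits of
$\mathcal D$, up to time $m$, are farther than $2R$ from $c$.

\subsection{The fold}

Let $\Delta=\omega-h_0$. Choose $\alpha=\pm t^{1/5}$ so that
\[
 E=\Delta(\rho)+\Delta(-\rho)-2\Delta(0)+2\alpha\rho^2
\]
satisfies $|E|\ge2t^{1/5}\rho^2$, and put
\[
 p(\xi)=\alpha\xi^2-\frac{\Delta(\rho)-\Delta(-\rho)}{2\rho}\,\xi
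 -\Delta(0)-\frac E4 .
\]
The coefficients of $p$ are $O(t^{1/5})$, and
\begin{equation}\label{eq:signs}
 (\omega+p-h_0)(\pm\rho)=\frac E4,\qquad
 (\omega+p-h_0)(0)=-\frac E4,\qquad \frac{|E|}4\ge\rho^3 .
\end{equation}

Let $V$ be the field $p(\xi)\partial_\eta$, cut off between the circles of
radii $R/2$ and $R$ around $c$. Put $Y_2=Y_1+\chi_0V$; recall that the exit
of slab $0$ is $\Sigma_1$. Then
\[
 \|Y_2-Y_1\|_{C^r}\le Ct^{1/5}R^{-r}\le Ct^{1/10}.
\]
By the previous subsection, the backward orbits of the graph of $\omega$
meet the support of this perturbation only in their final passage, and the
forward orbits of $\mathcal D$ do not meet it up to time $m$. So, for
$Y_2$, the graph of $\omega+p$ lies in $W^u(\cO_1)$, while the segment of
$c$ over $[0,m]$ and the map $P^m|_{\mathcal D}$ are unchanged.

\subsection{End of the proof}

Apply Proposition~\ref{pr:real} to $Y_2$, $c$, $u$ and $m$. We get
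$Y\in\V$, within $t^{\lambda/3}$ of $Y_2$, for which $K\le t^{-5}$ and
$S_m\le t^\lambda$. Lemma~\ref{le:stable} gives a $Ct^{-5}$-Lipschitz graph
$\eta=h(\xi)$ over $|\xi|\le2\rho$, contained in $\mathcal D$. The forward
$Y$-orbits of its points stay within $Ct^{-5}\rho$ of the orbit of $c$ for
all time.

At time $m$, the bound by $w_m$ in Lemma~\ref{le:stable} puts these points
within $t^{\lambda/2}|u_m|$ of the origin. By Lemma~\ref{le:finite}(3),
$|H|\le t^{\lambda/3-O(1)}$ on the graph. Hence
\[
 |h-h_0|\le t^{\lambda/3-O(1)} .
\]

On the other hand, passing from $Y_2$ to $Y$ moves the local unstable
manifold by at most $Ct^{\lambda/3}$. So the unstable manifold of the
continuation of $\cO$ for $Y$ contains an embedded arc $\gamma\subset N_c$
whose parametrization is within $e^nt^{\lambda/3}$ of
$\xi\mapsto(\xi,(\omega+p)(\xi))$, $|\xi|\le\rho$.

Both $e^{-n}$ and $\rho$ are powers of $t$ with absolute exponents. We fix
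the absolute constant $\lambda$ so large that these two errors, multiplied
by $t^{-6}$, are less than $\rho^4$. Then the backward images of $\gamma$
have diameter at most $e^{-n}$. By \eqref{eq:signs}, the continuous
function $\eta-h(\xi)$ changes sign twice along $\gamma$. So $\gamma$ meets
the graph of $h$ at two distinct points of $N_c$.

Both points lie on an unstable manifold, and hence in $\Lambda_Y$. Up to
reparametrization, their orbits stay within $Ce^{-n}$ of each other in the
past and within $Ct^{-5}\rho$ in the future. For large $n$ this contradicts
\eqref{eq:E}. This completes the proof of Theorem~\ref{thm:nofast}, and
with it that of Theorem~\ref{thm:A}. \qed

\end{document}
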